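\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Apparent double points of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto and Russo suggested that normal varieties with one apparent double point form finitely many families in each dimension. We show that this is false in every dimension at least three, even for arithmetically Cohen--Macaulay varieties that are smooth outside a line, and that it is true for local complete intersections with rational singularities. The positive result follows from a Halphen type inequality
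$$g\leq 28\,n^{7/2}\,d\sqrt{\nu}$$
relating the sectional genus, the dimension, the degree and the number of apparent double points. The exponent of $\nu$ is optimal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{2n+1}$ be an irreducible complex projective variety of dimension $n\geq1$ and degree $d$. Its number of \emph{apparent double points} $\nu=\nu(X)$ is the number of secant lines to $X$ through a general point of $\PP^{2n+1}$. Thus $\nu\geq 1$ exactly when the secant lines fill the ambient space. If $\nu=1$, then $X$ is called an \emph{OADP variety}.

For a smooth non-degenerate space curve, Halphen's bound reads
$$\nu\geq\lfloor (d-1)^2/4\rfloor,$$
so a curve with few apparent double points has small degree. In higher dimension, attention has centred on the case $\nu=1$. OADP surfaces with finitely many singular points have degree $4$ or $5$ (see \cite{sev}, \cite{ru} and \cite{cr}). Ciliberto, Mella and Russo \cite{cmr} classified smooth OADP threefolds, which have $d\leq 8$, and suggested that the degree of a smooth OADP variety is bounded in terms of $n$. Without any restriction on the singularities this fails, by a construction of Verra. Ciliberto and Russo \cite[Introduction]{cr} then proposed that the degree of \emph{normal} OADP varieties should be bounded in terms of $n$. Normal threefolds of degree $9$ were later found by Cesca Filho \cite{cf}.

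In this note we settle the problem of Ciliberto and Russo. We start with an inequality that holds for any value of $\nu$. Let $\mathbb T_xX\subset\PP^{2n+1}$ be the embedded Zariski tangent space at $x$, and consider the condition
\begin{equation}\tag{$*$}\label{star}
\dim\bigcup_{x\in\Sing(X)}\mathbb T_xX\leq 2n-1.
\end{equation}
It holds, for instance, for isolated singularities of embedding dimension less than $2n$. For normal $X$, we write $g$ for the genus of a general curve section.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{2n+1}$ be a normal variety of dimension $n$ with log canonical singularities, satisfying \eqref{star}. If $\nu\geq1$, then
\[
g\leq 28\,n^{7/2}\,d\sqrt{\nu}
\qquad\text{and}\qquad
d\leq\big(10^3\,n^{7/2}\sqrt{\nu}\big)^n .
\]
\end{theorem}

The first inequality is sharp up to the constant: in every dimension there are smooth varieties with $\nu\to\infty$ and $g/(d\sqrt\nu)\to1/2$ (see Example \ref{ex:sharp}).

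Subvarieties of $\PP^{2n+1}$ of bounded degree form finitely many families, so Theorem \ref{thm:main} contains an effective form of the finiteness suggested in \cite{cmr}. For normal varieties the answer is the following:

\begin{theorem}\label{thm:normal}\
\begin{enumerate}
\item[(i)] For every $n\geq3$ there are normal OADP varieties of dimension $n$ and arbitrarily large degree. They can be chosen arithmetically Cohen--Macaulay and smooth outside a line. Alternatively, they can be chosen arithmetically Gorenstein.
\item[(ii)] Both inequalities of Theorem \ref{thm:main} hold for every local complete intersection $X\subset\PP^{2n+1}$ of dimension $n$ with rational singularities and $\nu\geq1$. In particular, the OADP varieties of this kind form finitely many families in each dimension.
\end{enumerate}
\end{theorem}

Hence the expectation of \cite{cr} is correct precisely for $n\leq2$.

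\begin{remark}
We do not claim that the exponent of $\nu$ in the bound for $d$ is optimal when $n\geq2$. We also leave open whether \eqref{star} can be removed from Theorem \ref{thm:main}.
\end{remark}

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. It is based on the curve $C$ of pairs of points of $X$ whose secant meets a general line. The main step shows that the degree of a nef divisor on $X$ is controlled by its degree on $C$ (see Proposition \ref{prop:key}). We then bound the degree on $C$ of the twisted normal bundle $N_X(-1)$ (see Proposition \ref{prop:slope}). Section \ref{sec:normal} contains the proof of Theorem \ref{thm:normal}, together with examples showing the limits of these results.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use two standard facts about nef classes $P,Q,R$ on an irreducible projective variety of dimension $s$. First, the sequence $P^iQ^{s-i}$ is log-concave, by the Khovanskii--Teissier inequalities \cite[\S1.6]{laz}. Second,
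\begin{equation}\label{eq:siu}
(P^s)\,(QR^{s-1})\leq s\,(P^{s-1}Q)\,(PR^{s-1}).
\end{equation}
This well-known reverse inequality follows from Siu's criterion \cite[Theorem 2.2.15]{laz}: if $t>0$ is rational and $P^s>st\,P^{s-1}Q$, then $P-tQ$ is big, so $(P-tQ)R^{s-1}\geq0$.

We work on the ruled join, as in the usual proofs of B\'ezout's theorem and of the Fulton--Hansen theorem (see \cite[Example 8.4.5]{ful} and \cite[\S3.3]{laz}). Set $N:=2n+1$, and regard $\PP^N=\PP(V)$ as the space of lines in a vector space $V$. Let $H$ be the hyperplane class of $X$. Let $J_0\to X\times X$ be the $\PP^1$-bundle whose fibre over $(x,y)$ consists of the points $[u:w]\in\PP(V\oplus V)$ with $u\in x$ and $w\in y$. Let $J\to J_0$ be the blow-up of the inverse image of the linear space $\Delta:=\{u=w\}$, and let $T$ be its exceptional Cartier divisor. Then $J$ is irreducible of dimension $N$, and $[u:w]\mapsto[u-w]$ extends to a morphism
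\[
\phi:J\to\PP^N .
\]

Denote by $h$ and $\zeta$ the pull-backs to $J$ of the hyperplane classes of $\PP(V\oplus V)$ and $\PP^N$. Both are nef, and $\zeta=h-T$. We assume $\nu\geq1$ throughout this section. By the trisecant lemma, a general secant meets $X$ in just two points, so
\[
\zeta^N=\deg(\phi)=2\nu,\qquad e:=h\,\zeta^{N-1}=2\nu+T\zeta^{N-1}>0 .
\]

Subscripts $1$ and $2$ indicate pull-back by the projections $p_1,p_2:J\to X$. These projections agree on the support of $T$. They are exchanged by the involution $[u:w]\mapsto[w:u]$, which commutes with $\phi$.

\begin{proposition}\label{prop:key}
Every nef $\QQ$-Cartier divisor $A$ on $X$ satisfies
\[
\frac{AH^{n-1}}{d}\leq 4n^{5/2}\,\frac{A_1\zeta^{N-1}}{e}.
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $A$ is ample. Set $a_i:=A^iH^{n-i}$ for $0\leq i\leq n$, and $a_i:=0$ for $i>n$. By log-concavity, the ratios $\lambda_k:=a_k/a_{k-1}$ satisfy
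\[
\lambda_1\geq\dots\geq\lambda_n>\lambda_{n+1}=0 .
\]
We have to bound $\lambda_1$, and we do so by bounding each difference $\lambda_k-\lambda_{k+1}$.

The push-forward of $h^{l+1}$ to $X\times X$ is $\sum_{p+q=l}H_1^pH_2^q$. Therefore
\begin{equation}\label{eq:product}
A_1^iA_2^j\,h^{N-i-j}=a_ia_j\qquad\text{for } i+j\leq 2n .
\end{equation}
Moreover, $h^l-\zeta^l=T\sum_{p+q=l-1}h^p\zeta^q$, and $A_1$, $A_2$ agree on every component of $T$. Hence
\[
A_1^iA_2^j\,\zeta^{N-i-j}=a_ia_j-D_{i+j},
\]
where $D_{i+j}$ depends only on the sum $i+j$. The left-hand side is non-negative. Fix $1\leq k\leq n$. The pair $(k+1,k-1)$ gives $D_{2k}\leq a_{k+1}a_{k-1}$, so
\begin{equation}\label{eq:gap}
A_1^kA_2^k\,\zeta^{N-2k}\geq a_k^2-a_{k+1}a_{k-1}=a_ka_{k-1}(\lambda_k-\lambda_{k+1}).
\end{equation}

Let $S\subset J$ be the inverse image of a general $\PP^{2k}\subset\PP^N$. By Bertini's theorems \cite{jou}, it is an irreducible variety of dimension $2k$ representing $\zeta^{N-2k}$. Put $P:=A_1+A_2$. From \eqref{eq:gap} we get
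\[
P^{2k}\cdot S\geq\binom{2k}{k}a_ka_{k-1}(\lambda_k-\lambda_{k+1}).
\]
Since $h-\zeta$ is effective and $P,h,\zeta$ are nef, formula \eqref{eq:product} and log-concavity give
\[
P^{2k-1}h\cdot S\leq P^{2k-1}h^{N-2k+1}
=\sum_{i}\binom{2k-1}{i}a_ia_{2k-1-i}\leq 2^{2k-1}a_ka_{k-1}.
\]
Finally, $h\zeta^{2k-1}\cdot S=e$, and $P\zeta^{2k-1}\cdot S=2A_1\zeta^{N-1}$ by symmetry.

Now apply \eqref{eq:siu} on $S$ with $Q=h$ and $R=\zeta$. As $\binom{2k}{k}\geq4^k/(2\sqrt k)$, we obtain
\[
\lambda_k-\lambda_{k+1}\leq\frac{2k\,4^k}{\binom{2k}{k}}\cdot\frac{A_1\zeta^{N-1}}{e}
\leq4k^{3/2}\,\frac{A_1\zeta^{N-1}}{e}.
\]
The result follows by summing over $k=1,\dots,n$.
\end{proof}

From now on, $X$ is as in Theorem \ref{thm:main}. Set
\[
A:=K_X+2nH,\qquad \lambda:=AH^{n-1}/d .
\]
By the cone theorem for log canonical varieties \cite[Theorem 1.1]{fuj}, every $K_X$-negative extremal ray is spanned by a curve $\Gamma$ with $-K_X\Gamma\leq 2n$. Hence $A$ is nef.

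Let $U\subset X$ be the smooth locus. Let $J_0^\circ\subset J_0$ and $J^\circ\subset J$ be the open sets where $x,y\in U$ and $u,w\neq0$. Then $J_0^\circ$ is a smooth locally closed subvariety of $\PP(V\oplus V)$, and its scheme-theoretic intersection with $\Delta$ is a copy of $U$. So $J^\circ$ is smooth, and it is the strict transform of $J_0^\circ$ in the blow-up $\sigma:\widetilde\PP\to\PP(V\oplus V)$ along $\Delta$. We keep the notation $T,h,\zeta,\phi$ for the corresponding objects on $\widetilde\PP$. Note that $\phi:\widetilde\PP\to\PP^N$ is a projective bundle.

\begin{lemma}\label{lem:curve}
The inverse image $C\subset J$ of a general line $\Lambda\subset\PP^N$ is a smooth irreducible curve contained in $J^\circ$. Moreover, $H_1C=H_2C=hC=e$ and $\zeta C=2\nu$.
\end{lemma}

\begin{proof}
The complement of $J^\circ$ is the union of three pieces.
\begin{itemize}
\item The locus where $u=0$ or $w=0$. It is mapped by $\phi$ onto $X$.
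\item The points outside $T$ where $x$ or $y$ is singular. They form a set of dimension at most $(n-2)+n+1$, because $X$ is normal.
\item The points of $T$ lying over some $x\in\Sing(X)$. They are mapped into $\mathbb T_xX$, since every form $F$ vanishing on $X$ satisfies
\[
0=F(u)-F(w)=dF_u(u-w)+O(|u-w|^2)
\]
for $u,w$ in the affine cone over $X$.
\end{itemize}
By \eqref{star}, we conclude that $\dim\phi(J\setminus J^\circ)\leq N-2$. A general line misses this set, so $C\subset J^\circ$. By Bertini's theorems, $\phi|_{J^\circ}$ is transversal to $\Lambda$ and $C$ is irreducible. Finally, $C$ represents $\zeta^{N-1}$, while $h-H_1$ and $h-H_2$ are represented by the divisors $\{u=0\}$ and $\{w=0\}$, which do not meet $C$.
\end{proof}

Consider the globally generated bundle $E:=N_{U/\PP^N}(-1)$ on $U$. It has rank $n+1$ and determinant $K_X+(n+1)H$. We bound its degree on $C$ by means of an auxiliary polynomial, in the manner of Siegel's lemma. The square root arises because the normal bundle of $C$ contains two copies of $E$.

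\begin{proposition}\label{prop:slope}
We have $A_1C\leq7(n+1)\sqrt\nu\,e$.
\end{proposition}

\begin{proof}
Let $B\subset\widetilde\PP$ be the inverse image of $\Lambda$. It meets $J^\circ$ transversally along $C$, so $N_{C/B}$ is the restriction of $N_{J^\circ/\widetilde\PP}$. The normal bundle of $J_0^\circ$ in $\PP(V\oplus V)$ is $(E_1\oplus E_2)(h)$. The differential of $\sigma$ induces a map
\[
N_{J^\circ/\widetilde\PP}\to(E_1\oplus E_2)(h),
\]
which is an isomorphism outside $T$. Its cokernel is a quotient of the cokernel of $d\sigma$, so it is annihilated by the ideal of $T$. We therefore get an injection
\[
(E_1\oplus E_2)(\zeta)|_C\hookrightarrow N_{C/B}.
\]
Let $F_i\subset E_i|_C$ be the first term of the Harder--Narasimhan filtration. It is semistable, and by symmetry its slope satisfies
\begin{equation}\label{eq:hn}
\mu(F_i)\geq\frac{\deg(E_i|_C)}{n+1}=\frac{A_1C-(n-1)e}{n+1}\qquad(i=1,2).
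\end{equation}
The subsheaf $F:=(F_1\oplus F_2)(\zeta)\subset N_{C/B}$ has rank at least two.

Let $c\in C$ be a general point, with $\phi(c)=[v]$. The normal space to $C$ in $B$ at $c$ is the tangent space to the fibre of $B\to\Lambda$. Outside $T$, this fibre is the affine space $\{[u:u-v]\mid u\in V\}\cong V$. Thus $F$ determines a subspace $F_c\subset V$ of dimension at least two. Choose linear forms $z_1,z_2$ on $V$ that are independent on $F_c$. They remain independent when $c$ moves in a dense open subset of $C$.

Let $s_0,s_1$ be linear coordinates on the two-dimensional subspace of $V$ defining $\Lambda$. For $a,b\geq0$, let $\mathcal P_{a,b}$ be the space of forms of degree $a+b$ in $s_0,s_1,z_1,z_2$ whose degree in $z_1,z_2$ is at most $b$. We evaluate $s_0,s_1$ at $u-w$ and $z_1,z_2$ at $u$. Then each $G\in\mathcal P_{a,b}$ defines a section of
\[
\OO_B((a+b)h-aT)=\OO_B(bh+a\zeta).
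\]
Take $b:=\lfloor\sqrt{8\nu}\rfloor$ and $a:=\lfloor be/(2\nu)\rfloor$. Then
\[
\dim\mathcal P_{a,b}\geq(a+1)\binom{b+2}{2}\geq4\nu(a+1)>be+2\nu a+1\geq h^0(C,\OO_C(bh+a\zeta)).
\]
So some non-zero element of $\mathcal P_{a,b}$ vanishes on $C$.

Let $b'\leq b$ be minimal such that some non-zero $G\in\mathcal P_{a,b'}$ vanishes on $C$. Since $C$ dominates $\Lambda$, the form $G$ involves $z_1$ or $z_2$. The derivatives $\partial G/\partial z_j$ belong to $\mathcal P_{a,b'-1}$, so by minimality they do not both vanish on $C$. At a general point $c$, the homomorphism
\[
dG:N_{C/B}\to\OO_C(b'h+a\zeta)
\]
is given by the linear form $\frac{\partial G}{\partial z_1}(c)\,z_1+\frac{\partial G}{\partial z_2}(c)\,z_2$, which is non-zero on $F_c$. Hence $dG$ is non-zero on $F_i(\zeta)$ for some $i$. Semistability now gives
\[
\mu(F_i)\leq be+2\nu a\leq2be .
\]
Combining this with \eqref{eq:hn}, we get $A_1C\leq(n+1)(2b+1)e\leq7(n+1)\sqrt\nu\,e$.
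\end{proof}

To pass from $\lambda$ to the degree, we count sections vanishing along the diagonal. This takes the place of the double point formula, which has correction terms when $X$ is singular.

\begin{lemma}\label{lem:count}
If $d>(16\lambda+8)^n$, then $d^2\leq2^{n+2}\nu$.
\end{lemma}

\begin{proof}
For general linear forms $x_0,\dots,x_n$, the differentials of the functions $x_i/x_0$ define $n$ sections of $\Omega_U(2H)$ that are independent at a general point. Their product is a non-zero section of $\OO_U(A)$. Multiplication by their products taken $n-1$ at a time gives an injection $\Omega_U\hookrightarrow\OO_U(A-2H)^{\oplus n}$.

Let $m$ be large and such that $mA$ is Cartier. Since $X$ is normal, for $0\leq j<4m$ we obtain
\[
h^0\big(U,S^j\Omega_U\otimes\OO_U(2mH)\big)\leq\binom{j+n-1}{n-1}\,h^0(X,\OO_X(4mA+2mH)).
\]
The divisor $4A+2H$ is ample, and $(4A+2H)^n\leq d(4\lambda+2)^n$ by log-concavity. Summing over $j$, we see that vanishing to order $4m$ along the diagonal of $U\times U$ imposes at most
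\[
d\,(16\lambda+8)^n\frac{m^{2n}}{(n!)^2}+o(m^{2n})
\]
conditions on $H^0(X\times X,\OO(m,m))$. This space has dimension $d^2m^{2n}/(n!)^2+o(m^{2n})$, so it contains a non-zero section satisfying them.

The pull-back of this section to $J^\circ$ vanishes to order at least $4m$ along $T$, and it does not vanish identically on a general $C$. By Lemma \ref{lem:curve},
\[
2me\geq4m\,TC=4m(e-2\nu),
\]
that is, $e\leq4\nu$.

Now consider the log-concave sequence $\gamma_i:=\zeta^ih^{N-i}$ of positive numbers. We have shown that $\gamma_{N-1}\leq2\gamma_N$, so $\gamma_i\leq2\gamma_{i+1}$ for all $i<N$. Moreover $h^{n+1}T=0$, because the image of $T$ in $\PP(V\oplus V)$ has dimension $n$. Therefore
\[
d^2=h^N=\gamma_n\leq2^{n+1}\gamma_N=2^{n+2}\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:key} and \ref{prop:slope} give
\[
\lambda\leq28\,n^{5/2}(n+1)\sqrt\nu\leq56\,n^{7/2}\sqrt\nu .
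\]
A general curve section is contained in $U$, so adjunction yields
\[
\lambda d=2g-2+(n+1)d\geq2g .
\]
This proves the first inequality. By Lemma \ref{lem:count}, either
\[
d\leq(16\lambda+8)^n\leq\big(904\,n^{7/2}\sqrt\nu\big)^n,
\]
or $d\leq2^{n/2+1}\sqrt\nu$. The second inequality holds in both cases.
\end{proof}

\section{Normal varieties with one apparent double point}\label{sec:normal}

The following construction is a special case of Verra's, which is described in \cite{cr}. The point is that it can be carried out so as to preserve normality.

\begin{proposition}\label{prop:verra}
Let $n\geq3$, and let $Y\subset\PP^{2n-1}$ be a normal arithmetically Cohen--Macaulay variety of dimension $n-1$ with $\nu(Y)\geq1$. Let $W\subset\PP^{2n+1}$ be the cone over $Y$ with vertex a line $\ell$, obtained by adding two coordinates $z_0,z_1$. For $t\geq1$, let $X\subset W$ be defined by
\begin{equation}\label{eq:monoid}
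z_0f_0+z_1f_1+f_2=0,
\end{equation}
where $f_0,f_1,f_2$ are general forms on $\PP^{2n-1}$ of degrees $t,t,t+1$. Then:
\begin{enumerate}
\item[(i)] $X$ is a normal arithmetically Cohen--Macaulay variety of dimension $n$ and degree $(t+1)\deg(Y)$;
\item[(ii)] $X\setminus\ell$ is smooth if $Y$ is smooth, and $X$ is arithmetically Gorenstein if $Y$ is;
\item[(iii)] $\nu(X)=\nu(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $Y$. The quotient of the domain $R[z_0,z_1]$ by the non-zero form in \eqref{eq:monoid} is Cohen--Macaulay, and it is Gorenstein if $R$ is. In particular, the scheme $X$ has pure dimension $n$ and the stated degree.

The linear system \eqref{eq:monoid} contains the product of any linear form on $\PP^{2n+1}$ with any form of degree $t$ on $\PP^{2n-1}$. So it embeds $W\setminus\ell$. By Bertini's theorems, $X\setminus\ell$ is irreducible, it is smooth wherever $W$ is smooth, and it meets $\Sing(W)\setminus\ell$ properly. Since $\ell$ has codimension $n-1\geq2$ in $X$, the scheme $X$ is irreducible and regular in codimension one. By Serre's criterion it is normal. This proves (i) and (ii).

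Let $\widehat X$ and $\widehat Y$ be the affine cones. Then $2\nu(X)$ is the number of ordered decompositions of a general vector $(v,\xi)\in\CC^{2n}\oplus\CC^2$ as a sum $(y,z)+(y',z')$ of two points of $\widehat X$. There are $2\nu(Y)$ choices for the pair $(y,y')\in\widehat Y\times\widehat Y$. Once it is chosen, $z'=\xi-z$, and \eqref{eq:monoid} imposes two affine linear equations on $z\in\CC^2$. Up to sign, their determinant is
\[
f_0(y)f_1(y')-f_1(y)f_0(y').
\]
This function is not identically zero on $\widehat Y\times\widehat Y$, because $f_0/f_1$ is not constant on $Y$. Its zero locus has dimension $2n-1$, so it contains no pair $(y,y')$ whose sum is a general $v\in\CC^{2n}$. Hence each pair has exactly one lift, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
A smooth rational normal scroll $Y\subset\PP^{2n-1}$ of dimension $n-1$ and degree $n+1$ is arithmetically Cohen--Macaulay, and it is an OADP variety by \cite[\S2]{cmr}. Proposition \ref{prop:verra} then gives normal arithmetically Cohen--Macaulay OADP varieties of degree $(t+1)(n+1)$, smooth outside a line, for every $t\geq1$. For the Gorenstein examples, start from the smooth quintic Del Pezzo surface in $\PP^5$, which is an arithmetically Gorenstein OADP variety, and apply Proposition \ref{prop:verra} successively $n-2$ times. This proves (i).

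Now let $X$ be a local complete intersection with rational singularities. Then $X$ is normal and Gorenstein, so its singularities are canonical. By a theorem of Musta\c t\u a \cite[Theorem 0.1]{mus}, all jet schemes of such a variety are irreducible. In particular, the total space of the Zariski tangent spaces of $X$ is irreducible of dimension $2n$. Its part lying over $\Sing(X)$ is a proper closed subset, so it has dimension at most $2n-1$. Thus \eqref{star} holds, and (ii) follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The inequalities of Theorem \ref{thm:main} fail for normal complete intersections. Indeed, let $Y\subset\PP^5$ be a smooth intersection of three quadrics, so that $\nu(Y)=4$. Proposition \ref{prop:verra} produces normal complete intersection threefolds in $\PP^7$ of type $(2,2,2,t+1)$ with $\nu=4$. Both $d$ and $g/d$ tend to infinity with $t$.
\end{remark}

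\begin{example}\label{ex:sharp}
Let $X$ be the intersection of the Segre variety $\PP^1\times\PP^n\subset\PP^{2n+1}$ with a general hypersurface of degree $t\geq2$. Then
\[
d=(n+1)t,\qquad 2g-2=(n+1)t^2-(n+3)t .
\]
A general point of $\PP^{2n+1}$ is a matrix of rank two. All secants to the Segre variety through it lie in the $\PP^3$ spanned by a quadric $\PP^1\times\PP^1$ (cf.\ Edge's argument in \cite[\S2]{cmr}). This quadric meets $X$ in a smooth curve of type $(t,t)$, so $\nu=t(t-1)$. Hence $g/(d\sqrt\nu)\to1/2$ as $t\to\infty$. In particular, the exponent of $\nu$ in the genus bound cannot be lowered in any dimension.
\end{example}

Finally, there is no analogue of Theorem \ref{thm:main} for trisecant planes, even in the smooth case.

\begin{example}
Consider the smooth scroll $S(1,1,1,5)\subset\PP^{11}$. Its affine cone consists of the vectors $(z_1l,z_2l,z_3l,z_0l^5)$, where $l$ is a binary linear form. For $t\geq1$, let $X$ be the divisor
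\[
z_0f_0(l)+z_1f_1(l)+z_2f_2(l)+z_3f_3(l)=0,
\]
where $f_0$ is general of degree $t+5$ and $f_1,f_2,f_3$ are general of degree $t+1$. It is a smooth threefold of degree $t+8$.

We claim that a general vector $(v_1,v_2,v_3,v_0)$ is a sum of three points of $\widehat X$ in exactly one way, up to order. By Sylvester's theorem, the quintic $v_0$ is uniquely a sum $l_1^5+l_2^5+l_3^5$. Let $\sum_j\rho_jl_j=0$ be the linear relation among the $l_j$, in which every $\rho_j$ is non-zero. For $i=1,2,3$, the solutions of $\sum_jz_{ij}l_j=v_i$ have the form $z_{ij}=z^0_{ij}+\theta_i\rho_j$. The equation of $X$ then imposes three affine linear conditions on $\theta_1,\theta_2,\theta_3$, with determinant $\rho_1\rho_2\rho_3\det(f_i(l_j))$. This is non-zero for general $v_0$, since $f_1,f_2,f_3$ are linearly independent, and the claim follows.
\end{example}

\begin{thebibliography}{99}

\bibitem{cf} V. Cesca Filho, \emph{Threefolds with one apparent double point}, arXiv:1510.02027.

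\bibitem{cmr} C. Ciliberto, M. Mella and F. Russo, \emph{Varieties with one apparent double point}, J. Algebraic Geom. \textbf{13} (2004), 475--512.

\bibitem{cr} C. Ciliberto and F. Russo, \emph{On the classification of OADP varieties}, Sci. China Math. \textbf{54} (2011), 1561--1575; arXiv:1105.1007.

\bibitem{fuj} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem{ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{mus} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

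\bibitem{ru} F. Russo, \emph{On a theorem of Severi}, Math. Ann. \textbf{316} (2000), 1--17.

\bibitem{sev} F. Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901), 33--51.

\end{thebibliography}

\end{document}
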